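# TRANSIENT CHAOS AND THE RETRIEVAL BOUNDARY OF THE HOPFIELD MODEL WITH REFRACTORY PERIODS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous analysis of the noiseless, synchronous Hopfield model with $N$ neurons, $\alpha N$ binary patterns and a refractory threshold $\Delta$. For every $\alpha>0$ and $\Delta\ge0$, reversing one neuron of a stored pattern changes of order $N^{1-2^{-t}}$ neurons after $t$ steps, and every spike train of fixed length is emitted by a positive fraction of the network. This chaos is transient, uniformly in $N$. At small load and $\Delta\ge\sqrt\alpha$ there are no retrieval fixed points. Memories are recalled by two-cycles up to the boundary
$$\frac{(1-\Delta_c)^2}{\alpha}=\ln\frac1\alpha+2\ln\ln\frac1\alpha+2-\ln8\pi+o(1),\qquad \alpha\to0 .$$

## I. Introduction

A neuron that has just fired is harder to excite. The Little and Hopfield models [1] ignore this, and it is natural to ask what it does to an associative memory. Da Silva, Tamarit and Curado [2] raised the threshold by $\Delta$ for one step after each spike. They reported fixed points, cycles of several orders and apparently chaotic orbits, and asked whether the long orbits survive as $N\to\infty$. They also derived a heuristic capacity curve, which their simulations did not always follow.

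Part of the answer is classical. The threshold is a self-coupling plus a constant field, so the couplings stay symmetric and all periods are one or two [3]. The long orbits of [2] therefore cannot be attractors. This leaves open what happens when $N\to\infty$ is taken first, which of the two periods occurs, and where retrieval ends.

Synchronous networks with self-coupling have been studied with replicas and generating functionals [4]. For $\Delta=0$, energy barriers and retrieval at small load were proved by Newman and by Komlós and Paturi [5]. Gardner, Derrida and Mottishaw [6] computed the first steps of the dynamics and found numerical evidence of sensitivity to initial conditions. Simulations also show convergence times that grow with $N$ [7]. Square-root growth of small macroscopic distances is familiar from the mean-field theory of asymmetric diluted networks [8]. We know of no proof of such a law for the symmetric, fully connected model, starting from a single neuron.

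In this work we prove that law and determine the retrieval boundary at small load. Section II defines the model. Section III excludes retrieval fixed points and locates the boundary. Section IV treats the chaotic transients at arbitrary load, and Section V discusses the results.

## II. The model

The $p$ patterns $\xi^\mu\in\{\pm1\}^N$ are independent and uniform. We write $\alpha$ both for $p/N$ and for its positive limit. The potential of neuron $i$ is
$$h_i(S)=\sum_{j\ne i}J_{ij}S_j-\frac\Delta2(1+S_i),\qquad J_{ij}=\frac1N\sum_\mu\xi_i^\mu\xi_j^\mu .$$
All neurons are updated together, and $S_i(t+1)=+1$ exactly when $h_i(S(t))>0$. Unless stated otherwise $S(0)=\xi:=\xi^1$, as in [2]. "Whp" means with probability tending to one as $N\to\infty$.

Put $\sigma_i=\xi_iS_i$ and $x_i=(\xi_i\xi_i^\mu)_{\mu\ge2}$. The matrix $X$ with rows $x_i$ has independent uniform signs and is independent of $\xi$. We use the standard bound $\|X\|\le K\sqrt N$, which fails with exponentially small probability. The constant $K$ is absolute for $\alpha\le1$. With $m(v)=N^{-1}\sum_iv_i$ and $M(v)=N^{-1}\sum_iv_ix_i$,
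$$g_i(\sigma):=\xi_ih_i=m(\sigma)+x_i\cdot M(\sigma)-\alpha\sigma_i-\frac\Delta2(\xi_i+\sigma_i).\tag{1}$$
Here $m(\sigma)$ is the overlap with $\xi$.

The energy of [3] is
$$E(S,S')=-\frac1N\sum_{i\ne j}J_{ij}S_iS'_j+\frac\Delta{2N}\sum_i(1+S_i)(1+S_i')+\text{const},$$
and we choose the constant so that $E(\xi,\xi)=0$. Set $S(-1)=S(0)$. Replace $S(t-1)$ by $S(t+1)$ one neuron at a time, keeping the other argument equal to $S(t)$. Each change lowers $E$ by $2|h_i(S(t))|/N$. Thus *an orbit is a path of single-neuron moves along which $E$ never increases*. A tiny increase of all thresholds removes ties without altering the dynamics and makes the decrease strict. This is why all periods are one or two.

## III. Fixed points and retrieval

In this section $N\to\infty$ first and then $\alpha\to0$. The symbols $o$ and $O$ refer to the second limit, and $o_N$ to the first. Let $Q$ be the standard Gaussian tail, and put
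$$L=\ln(1/\alpha),\qquad \phi=\sqrt{\alpha/L},\qquad \nu=\phi/(2L).$$

We identify a state with its error set $A=\{i:\sigma_i=-1\}$. Write $a=|A|/N$, and $b=|B|/N$ for a second set $B$. We call $a/\nu$ the *mass* of $A$. Define
$$X_A=\frac1N\sum_{i\in A}x_i,\quad M_0=\frac1N\sum_ix_i,\quad M_A=M_0-2X_A,\quad n_i=x_i\cdot M_0-\alpha,$$
and let $P=\{i:\xi_i=1\}$. In the stored pattern, (1) equals $g_i^0=1+n_i-\Delta\mathbf 1_P(i)$. In general,
$$g_i(A)=g_i^0-2a-2x_i\cdot X_A+(\Delta+2\alpha)\mathbf 1_A(i),\tag{2}$$
$$E(A,B)=\frac2N\sum_{i\in A}g_i^0+\frac2N\sum_{i\in B}g_i(A).\tag{3}$$

The following three estimates hold whp.

**(E1)** We have $|M_0|^2=\alpha+o_N(1)$ and $\max_\mu|M_0^\mu|\le N^{-1/3}$. The empirical law of $(\xi_i,n_i)$ converges, with first moments, to that of a uniform sign and an independent centered Gaussian of variance $\alpha$.

The first two claims follow from the independence of the columns. For the last, apply the central limit theorem to $(n_1,n_2)$ given $x_1,x_2$. The limiting covariance is $\alpha$ times the identity, so Chebyshev's inequality applies to empirical averages.

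**(E2)** For every $A$,
$$|X_A|^2\le\frac{2a}{1-1/L}\Big(a\ln\frac ea+\alpha\ln L\Big).$$

Indeed, Gaussian linearization gives $\mathbb E\exp\big(\vartheta|NX_A|^2/(2|A|)\big)\le(1-\vartheta)^{-p/2}$. Take $\vartheta=1-1/L$, apply Markov's inequality, and sum over the at most $(e/a)^{aN}$ sets of each size. In particular, for sets of bounded mass,
$$|X_A|\le\nu\sqrt L\,\big(a/\nu+o(1)\big).\tag{4}$$

**(E3)** Let $x$ be a uniform sign vector. For every half-space $\mathcal H$, the fraction $f$ of rows lying in $\mathcal H$ satisfies
$$\big|\sqrt f-\sqrt{\Pr(x\in\mathcal H)}\big|\le C\sqrt{\alpha L}.$$
The same holds for the rows indexed by $P$. This is the Vapnik–Chervonenkis relative deviation inequality [10, Theorem 5.1] for a class of dimension $p$.

### A. Absence of fixed points

**Theorem 1.** *For all sufficiently small $\alpha>0$ and all $\Delta\ge\sqrt\alpha$, whp no fixed point has overlap $m\ge0.99$.*

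*Proof.* Suppose $A$ is fixed and $a\le0.005$. We first bound $a$, and may assume $A\neq\emptyset$ for this. Since $g_i(A)\le0$ on $A$, (2) and (E2) show that the mean of $-n_i$ over $A$ is at least
$$1-2a-5a\ln(e/a)-5\alpha\ln L.\tag{5}$$
If this mean is at least $s+\eta$, with $s,\eta>0$, then (E1) gives
$$\eta a\le \frac1N\sum_i(-n_i-s)_+\le e^{-s^2/(2\alpha)}.$$
Expression (5) exceeds $3/4$, so $a\le4e^{-1/(8\alpha)}$. Hence (5) exceeds $1-\sqrt\alpha/8$, and a second application gives
$$a\le8\alpha^{-1/2}\exp\big[-(1-\sqrt\alpha/4)^2/(2\alpha)\big].\tag{6}$$

Now consider the neurons of $P$ with $1+n_i\le\sqrt\alpha/2$. Their fraction tends to $\frac12Q(\alpha^{-1/2}-\frac12)$. By (2), each of them either lies in $A$ or has $|x_i\cdot X_A|\ge\sqrt\alpha/4$. Since $\sum_i(x_i\cdot X_A)^2\le K^4aN$, their fraction is at most $(1+16K^4/\alpha)a$. This contradicts (6), because the two exponents differ by $1/(4\sqrt\alpha)+O(1)$ and the prefactors are powers of $\alpha$. ∎

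### B. The retrieval boundary

For $\kappa>0$ define
$$\Delta_\kappa=1-z\sqrt\alpha,\qquad z=\sqrt{L+2\ln L-\ln(2\pi\kappa^2)} .$$
This parametrization is chosen so that, for fixed $u$,
$$\tfrac12Q\big(z-u/\sqrt L\big)=\nu\kappa e^u(1+o(1)).\tag{7}$$

**Theorem 2.** *Fix $\kappa>0$ and $\varepsilon>0$, and let $\alpha>0$ be sufficiently small.*

*(a) If $\kappa<2/e$ and $0\le\Delta\le\Delta_\kappa$, then whp the overlap is at least $1-2\sqrt\alpha\,L^{-3/2}$ at all times.*

*(b) If $\kappa>2/e$ and $\Delta\ge\Delta_\kappa$, then whp the overlap averaged over the attractor is at most $3/4+\varepsilon$.*

Setting $\kappa=2/e$ gives the formula in the abstract.

*Proof of (a).* We construct an energy barrier and show that the orbit falls below its height before reaching it.

*The barrier.* Let $|A|+|B|=\lceil2\nu N\rceil$ and $\lambda=\phi\ln(2/\kappa)$. By (2) and (3),
$$\tfrac12E(A,B)\ge\lambda(a+b)-\frac1N\sum_i\big[(\lambda-g_i^0)_++(\lambda-g_i^0-\Delta)_+\big]-2ab-2|X_A||X_B| .$$
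The average of the first positive part increases with $\Delta$. At $\Delta_\kappa$ it equals $\nu\phi(2+o(1))$, by (E1) and the Gaussian tail asymptotics. The average of the second is exponentially small in $1/\alpha$, because $g_i^0+\Delta\ge1+n_i$. By (4), $2ab+2|X_A||X_B|\le\nu\phi(1+o(1))$. Therefore
$$\frac{E(A,B)}{2\nu\phi}\ge\beta(\kappa)-o(1),\qquad\beta(\kappa)=2\ln\frac2\kappa-3 .\tag{8}$$
An orbit that is inside this shell with lower energy never crosses it. Its overlap then stays above $1-4\nu$, as claimed.

Since $\beta(0.4)>0$ and the initial energy is zero, this settles $\Delta\le\Delta_{0.4}$. It remains to treat $\Delta=\Delta_\kappa$ with $0.4\le\kappa<2/e$. The estimates below are unchanged if $\kappa$ is replaced by $\kappa+o(1)$. By compactness the conclusion is therefore uniform on closed subintervals.

*The first steps.* Let $A_t$ be the error set at time $t$, and let $u_i=g_i^0/\phi$. Define subsets of the real line by
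$$I_0=\emptyset,\qquad y_t=\int_{I_t}\kappa e^u\,du,\qquad I_{t+1}=(-\infty,y_t)\setminus I_t .$$
By (7), $\hat A_t=\{i\in P:u_i\in I_t\}$ has mass $y_t+o(1)$. We claim that, for each fixed $t$, the sets $A_t$ and $\hat A_t$ differ by mass $o(1)$.

Assume this at time $t$, and put $\hat M=M_0/|M_0|$. On $\hat A_t$ we have $x_i\cdot\hat M\le-\sqrt L(1-o(1))$. The component of $X_{\hat A_t}$ along $\hat M$ thus saturates (4). Applying (4) also to the set differences gives
$$X_{A_t}=-\nu\sqrt L\,(y_t\hat M+\zeta),\qquad|\zeta|=o(1).$$
Again by (4), all neurons outside an exceptional set of mass $o(1)$ satisfy $|x_i\cdot\hat M|\le2\sqrt L$ and $|x_i\cdot\zeta|\le2|\zeta|\sqrt L$.

Consider a nonexceptional neuron. If it lies in $A_t$ or outside $P$, then $g_i(A_t)\ge1-o(1)$, so it is correct at the next step. Otherwise (2) gives
$$g_i(A_t)/\phi=u_i+y_t\,x_i\cdot\hat M/\sqrt L+o(1).$$
The middle term is bounded by $2y_t$, and it equals $-y_t+o(1)$ when $u_i$ is bounded. This proves the claim at time $t+1$.

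We next bound $E(A_t,A_{t+1})$ using (3). On $Z=A_t\setminus\hat A_t$ we have $g_i(A_{t-1})\le0$, so
$$\frac1N\sum_{i\in Z}g_i^0\le O(\nu^2)+2|X_Z||X_{A_{t-1}}|=o(\nu\phi).$$
In the second sum of (3) all terms are nonpositive, so we may discard the exceptional neurons and those outside $\hat A_{t+1}$. In both sums we may also discard the neurons with $u_i<-R$, letting $R\to\infty$ last. The result is
$$\frac{E(A_t,A_{t+1})}{2\nu\phi}\le\mathcal E_t+o(1),\qquad \mathcal E_t=\int_{I_t\cup I_{t+1}}u\,\kappa e^u\,du-y_ty_{t+1}.$$

*Comparison with the barrier.* We have $y_0=0$ and $y_1=\kappa$. Whenever $y_{t-1}\le y_t$, the union $I_t\cup I_{t+1}$ is $(-\infty,y_t)$, and so
$$y_{t+1}=\kappa e^{y_t}-y_t,\qquad\mathcal E_t=\kappa e^{y_t}(y_t-1)-y_ty_{t+1}.\tag{9}$$

Let $\ln2\le\kappa<2/e$. The map in (9) is increasing on $[\kappa,1]$, does not decrease $\kappa$, and sends $1$ below $1$. Hence $y_t$ increases to some $y<1$ with $2y=\kappa e^y$. Moreover
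$$\beta(\kappa)-\lim_t\mathcal E_t=4y-y^2-3-2\ln y>0,$$
since this function vanishes at $y=1$ and has derivative $-2(1-y)^2/y$.

For $\kappa\le\ln2$ we use $\mathcal E_1=\kappa^2-\kappa e^\kappa$. The difference $\beta(\kappa)-\mathcal E_1$ has derivative at most $2-2/\kappa<0$. It is positive at $\kappa=\ln2$ by the previous case, because there $y_1=y$.

In both cases the energy falls below the barrier (8) after finitely many steps, during which $y_s+y_{s+1}<2$. This proves (a).

*Proof of (b).* Let $A,B$ be the two states of the attractor, possibly equal, with $a\ge b$. Then $E(A,B)\le0$. Put $\delta=1-\Delta-\alpha$ and $\theta=\delta-2a$. Every neuron of $P\setminus(A\cup B)$ has positive potential in both states. Hence (E3) gives
$$\Pr(x\cdot M_A\le-\theta)\le q,\qquad\Pr(x\cdot M_B\le-\delta)\le q,\tag{10}$$
where $\sqrt q=\sqrt{2(a+b)}+C\sqrt{\alpha L}$.

If $\theta\le0$, then $q\ge1/2$, and the mean overlap $1-a-b$ is at most $3/4+o(1)$. We show that $\theta>0$ forces $E(A,B)>0$, which is impossible.

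Suppose $\theta>0$. Then $\varrho=\delta/(z\sqrt\alpha)$ lies in $(0,1]$, and $w=(a+b)/\nu$ is at most $3L^2$. Put $\bar w=\max(w,\kappa/2)$, so that $q\le2\nu\bar w(1+o(1))$. From (2) and (3),
$$E(A,B)\ge|M_0|^2-M_A\cdot M_B+2\delta(a+b)-4ab,\tag{11}$$
and $2\delta(a+b)=\varrho w(\alpha/L)(1+o(1))$.

Let $M$ be $M_A$ or $M_B$. Obtain $M'$ by setting to zero the coordinates of modulus above $N^{-1/8}$. There are at most $K^2N^{1/4}$ of them, so (E1) gives $M\cdot M_0\le\sqrt\alpha|M'|+o_N(1)$.

Unless $|M'|\le N^{-1/16}$, the Berry–Esseen theorem shows that $x\cdot M'$ is Gaussian up to an error $o_N(1)$. Adding an independent symmetric variable to a centered Gaussian cannot reduce its tail. Thus (10) implies $Q(\delta/|M'|)\le q+o_N(1)$. Inverting this bound gives $\delta^2/|M'|^2\ge z^2-2\ln(\bar w/\kappa)-o(1)$. In either case,
$$M\cdot M_0\le\varrho\alpha\Big(1+\frac{\ln(\bar w/\kappa)}L\Big)+o(\alpha/L).\tag{12}$$

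*Large $w$.* Let $Y=x\cdot M_A$ and $r=0.9L$. Hölder's inequality and (10) give
$$\mathbb E|Y|^r\le\theta^r+\|Y\|_L^r(2q)^{0.1}.$$
Bonami's inequality [11] states that $\|Y\|_L\le\sqrt{(L-1)/(r-1)}\,\|Y\|_r$. Since $q\le e^{-L/2+O(\ln L)}$ and $0.45\ln(10/9)<0.05$, we obtain $\mathbb E|Y|^r\le2\theta^r$. Consequently $|M_A|\le2\theta$ and $\Pr(|Y|\ge1.8\theta)\le2\alpha^{0.529}$.

By (E3), the neurons of $B$ with $x_i\cdot M_A\le-1.8\theta$ form a set $Z$ of size at most $\alpha^{0.52}N$. By (E2), $|X_Z|=o(\nu)$. For $w\ge1$ it follows that
$$M_A\cdot M_B=M_A\cdot M_0-2M_A\cdot X_B\le M_A\cdot M_0+1.9\,\theta(a+b).$$
Also $2\delta(a+b)-4ab\ge(\delta+\theta)(a+b)$. Inserting these bounds and (12) into (11) gives
$$\frac L\alpha E(A,B)\ge L(1-\varrho)+\varrho\big(0.04w-\ln(\bar w/\kappa)\big)-o(1).$$
This is positive once $w$ exceeds a constant $w_0(\kappa)$.

*Bounded $w$.* For $w\le w_0$ we use
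$$M_A\cdot M_B=(M_A+M_B)\cdot M_0-|M_0|^2+4X_A\cdot X_B .$$
By (4), $X_A\cdot X_B$ and $ab$ are $o(\alpha/L)$. Now (11) and (12) give
$$\frac L\alpha E(A,B)\ge2L(1-\varrho)+\varrho\big(w-2\ln(\bar w/\kappa)\big)-o(1).$$
The last bracket is at least $\min\{2\ln2,\,2\ln(e\kappa/2)\}$, which is positive because $\kappa>2/e$. ∎

For comparison, put $C=y/L$ in the noiseless fixed-point equations of [2], where $C$ denotes their susceptibility. To leading order they become $y=\kappa e^y$, which is solvable up to $\kappa=1/e$. The stationary form of (9) is instead $2y=\kappa e^y$. The factor two arises because a neuron silenced by its threshold fires again at the next step, so it is wrong only half the time. Retrieval thus continues past the heuristic curve, in line with the simulations of [2].

## IV. Dynamical behaviour

Now fix any $\alpha>0$ and $\Delta\ge0$. Constants may depend on these parameters and, in parts (a) and (b) below, on the fixed time $t$. The *history* of neuron $i$ is $(S_i(0),\dots,S_i(t))$.

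**Theorem 3.**

*(a) For every $t$ there is $c_t>0$ such that whp each of the $2^{t+1}$ possible histories belongs to at least $c_tN$ neurons.*

*(b) Start a second orbit from $\xi$ with the first $D_0$ neurons reversed, where $1\le D_0=o(N)$. Let $D_t$ be the Hamming distance between the orbits. For every fixed $t$, the ratio*
$$\frac{D_t}{N\,(D_0/N)^{2^{-t}}}$$
*is whp larger than a positive constant, and it is bounded in probability.*

*(c) Let $k_t$ be the fraction of neurons with $S_i(t+1)\ne S_i(t-1)$. Whp, for all initial states and all $2\le T\le N$,*
$$\frac1T\sum_{t=1}^Tk_t\le\frac C{\ln T}.$$

By (a), the time needed to reach the attractor diverges with $N$.

The main difficulty is that each row $x_i$ feeds back on the orbit, which by (b) is very sensitive. We use instead a resampling that leaves the orbit exactly unchanged. It is related to the shuffling of pairs of rows in random regular digraphs [12]. Sorting vertices by their histories is also used for majority dynamics [13].

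### A. Resampling pairs

For $i\ne j$, let $I_{ij}$ be the set of columns where $x_i$ and $x_j$ differ, and split it in order into two halves. Given $x_i+x_j$, the signs $\epsilon_\mu=x_i^\mu$ for $\mu\in I_{ij}$ are independent and uniform. Call their law $\Pr_0$. If $v_i=v_j$, then $M(v)$ does not depend on these signs. If $\xi_i=\xi_j$ and $\sigma_i=\sigma_j$, then (1) becomes
$$g_i(\sigma)=H+W,\qquad g_j(\sigma)=H-W,\qquad W=\sum_{\mu\in I_{ij}}\epsilon_\mu M^\mu(\sigma),\tag{13}$$
where $H$ does not depend on $\epsilon$.

Record all histories up to time $t$, for one orbit or for both. Pair neurons with identical records by a fixed rule, leaving at most one of each kind unpaired. Condition on $\xi$, the records, the pair sums and the unpaired rows. This fixes $m$ and $M$ for every recorded state.

By induction on time, $X$ produces the records exactly when each neuron's potential, evaluated on the recorded states, gives its recorded updates. This is a separate condition on each pair. We conclude:

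**(R)** *The pairs are conditionally independent. Each has the law $\Pr_0$ conditioned on reproducing its own record. In particular, any event that guarantees this reproduction has conditional probability at least its $\Pr_0$-probability.*

We need $W$ to be nondegenerate. Call vectors $f_\mu\in\mathbb R^d$, $\mu\in I_{ij}$, *$\eta$-spread* if:

- $\sum_\mu|f_\mu|^2\le1/\eta$;
- for each unit vector $u$, each half of $I_{ij}$ contains at least $\eta N$ indices with $|u\cdot f_\mu|\ge\eta/\sqrt N$.

**Lemma 1.** *Given $k$ and $\lambda>0$, there is $\eta>0$ such that whp the following holds for all $i\ne j$. Let $v^1,\dots,v^d$ lie in the span of any $k$ vectors of $\{\pm1\}^N$, with $v_i^r=v_j^r$ for each $r$. Suppose the Gram matrix $N^{-1}\sum_{l\ne i,j}v_l^rv_l^s$ has spectrum in $[\lambda,1/\lambda]$. Then the vectors $f_\mu=(M^\mu(v^r))_{r\le d}$ are $\eta$-spread.*

*Proof.* Rows $i$ and $j$ cancel on $I_{ij}$, and the first condition follows from $\|X\|\le K\sqrt N$. Condition on these two rows. Let $Y$ consist of the other rows and the $p'$ columns of one half. Except with exponentially small probability, $p'\ge p/5$.

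It suffices to find $\eta'>0$ such that, with exponentially small failure probability, every unit vector $v$ in the span of any $k$ sign vectors has $|Y^\mu\cdot v|\ge\eta'$ for at least $p'/16$ columns. We use the compressible–incompressible decomposition of [9], with a small constant $\rho$.

For a fixed unit vector, the Paley–Zygmund inequality gives $\Pr(|Y^\mu\cdot v|\ge1/2)\ge3/16$. So at least $p'/8$ columns have this property, except with probability $e^{-p'/128}$. For small $\rho$ we can take a union bound over a $\rho$-net of the unit vectors with at most $\rho N$ nonzero entries. Moving a vector by $2\rho$ changes at most $64\rho^2K^2N\le p'/16$ of the products by more than $1/4$. This covers all $v$ within $\rho$ of such a sparse unit vector.

Any other $v$ keeps norm at least $\rho/2$ after its $\lfloor\rho N\rfloor$ largest entries are removed, and the remaining entries are at most $(\rho N)^{-1/2}$ in modulus. Berry–Esseen then gives $\Pr(|Y^\mu\cdot v|\le2\eta')\le C_\rho\eta'$ for large $N$. The probability that half the columns are this small is at most $2^{p'}(C_\rho\eta')^{p'/2}$.

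There are at most $2^{kN}$ subspaces. In each, these vectors have a $1/N$-net of size at most $(3N)^k$, and passing to the net changes each product by at most $N^{-1/2}$. A sufficiently small $\eta'$ completes the union bound. ∎

For a spread family with $d=1$, the Erdős–Littlewood–Offord inequality [14] gives
$$\Pr\nolimits_0\Big(\Big|H+\sum_\mu\epsilon_\mu f_\mu\Big|\le r\Big)\le Cr\qquad(H\in\mathbb R,\ r\ge N^{-1/2}).\tag{14}$$
This remains true if the signs in one half are held fixed. The next lemma is a matching lower bound.

**Lemma 2.** *Given $d$, $\eta$ and $\ell_0\in(0,1]$, there is $\Lambda$ with the following property. For every $R$ there is $c>0$ such that, for large $N$ and every $\eta$-spread family,*
$$\Pr\nolimits_0\Big(\sum_\mu\epsilon_\mu f_\mu\in\mathcal B\Big)\ge c\,\ell$$
*whenever $\mathcal B\subset[-R,R]^d$ is a box with one side $\ell\in[\Lambda/\sqrt N,1]$ and all other sides at least $\ell_0$.*

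*Proof.* At most $\eta N/2$ indices have $|f_\mu|^2>2/(\eta^2N)$. Let $V_0$ be their contribution, and let $V_1,V_2$ be the remaining contributions of the two halves. The covariances of $V_1$ and $V_2$ have spectrum in $[\eta^3/2,1/\eta]$.

Bentkus's theorem [15] concerns sums of independent centered vectors, normalized to identity covariance. It bounds the error of the Gaussian approximation on convex sets by $Cd^{1/4}$ times the sum of the third absolute moments. For $V_1$ and $V_2$ this error is at most $C'/\sqrt N$.

Hence $V_2$ falls in any translate of $\mathcal B$ centered in the unit ball with probability at least $c'\ell-C'/\sqrt N$. The constants $c',C'$ do not depend on $R$, and we take $\Lambda=2C'/c'$. Finally, $|V_0|^2\le2/\eta$ with probability at least $1/2$. So $V_0+V_1$ lies within distance one of the center of $\mathcal B$ with probability at least some $c(R)>0$. ∎

### B. Proof of Theorem 3

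*Part (a).* We prove by induction a stronger claim: whp each history belongs to at least $c_tN$ neurons that also satisfy $|g_i(\sigma(s))|\ge c_t$ for all $s<t$. The case $t=0$ is clear.

Assume the claim at time $t$ and pair the neurons as in (R). Write $H_s,W_s$ for the quantities in (13) at time $s$. All histories occur with positive frequency, so the Gram matrix of $\sigma(0),\dots,\sigma(t)$ is bounded below and Lemma 1 applies.

For $s<t$ the two potentials of a pair do not have opposite signs. A pair containing a neuron counted in the claim therefore has $|H_s|\ge c_t/2$. Also $\sum_ig_i(\sigma(t))^2\le CN$. Thus, for a large constant $R$, each history has at least $c_tN/4$ pairs with
$$|H_s|\ge c_t/2\quad(s<t),\qquad|H_t|\le R.\tag{15}$$
These conditions, and the spread property, are determined by the data on which we conditioned.

Consider the event that $|W_s|\le c_t/4$ for all $s<t$ and $H_t+W_t\in[1,2]$. It guarantees that the pair reproduces its record, and it gives $\sigma_i(t+1)=1$. By Lemma 2 and (R), its conditional probability is bounded below. The interval $[-2,-1]$ likewise gives $\sigma_i(t+1)=-1$. Conditional independence and Chernoff's bound complete the induction.

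*Part (b).* Primes denote the second orbit, and $d_t=D_t/N$. We show inductively that $d_{t+1}/\sqrt{d_t}$ is whp bounded below and is bounded in probability. Iterating gives (b). In the inductive step we may assume that whp $1/N\le d_0\le\dots\le d_t$, and that $d_t\to0$ in probability.

Call a neuron *intact* if its two histories agree up to time $t$. All but $(t+1)D_t=o(N)$ neurons are intact. Put
$$v^*=\frac{\sigma'(t)-\sigma(t)}{\sqrt{d_t}},\qquad G_i=\frac{g_i(\sigma'(t))-g_i(\sigma(t))}{\sqrt{d_t}} .$$
The bound on $\|X\|$ gives $\sum_i\big(g_i(\sigma'(s))-g_i(\sigma(s))\big)^2\le CNd_s$, and in particular $\sum_iG_i^2\le CN$. For an intact pair we have $G_i=H_*+W_*$ and $G_j=H_*-W_*$, where $W_*=\sum_\mu\epsilon_\mu M^\mu(v^*)$.

In the normalized inner product, $v^*$ has norm $2$ and its products with the $\sigma(s)$ are at most $2\sqrt{d_t}$ in modulus. Lemma 1 therefore applies to $\sigma(0),\dots,\sigma(t),v^*$.

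*Lower bound.* Use (R) for the two orbits. By the preceding estimates, at least $cN$ intact pairs satisfy (15), $|H_*|\le R$, and $|H_s'-H_s|\le c_t/16$ for $s<t$. For such a pair consider the box
$$|W_s|\le c_t/4\ \ (s<t),\qquad 0<H_t+W_t<\Lambda\sqrt{d_t},\qquad-\Lambda-1<H_*+W_*<-\Lambda .$$
Since $\Lambda$ in Lemma 2 does not depend on the location of the box, its $\Pr_0$-probability is at least $c\sqrt{d_t}$. Require also $|W_s'-W_s|\le c_t/16$ for $s<t$. By Chebyshev's inequality this removes probability only $O(d_t)$.

On the resulting event the pair reproduces both records, and $g_i(\sigma(t))>0>g_i(\sigma'(t))$. Since $N\sqrt{d_t}\ge\sqrt N$, (R) and Chernoff's bound give $D_{t+1}\ge cN\sqrt{d_t}$ whp.

*Upper bound.* Let $U$ be the number of intact neurons on which the orbits differ at time $t+1$. Each such neuron $i$ has $|g_i(\sigma(t))|\le\sqrt{d_t}\,|G_i|$. By (a), whp it has at least $c_tN/2$ intact partners $j$ with the same history and $|G_j|\le R$. For every such partner,
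$$|H_t+W_t|\le\sqrt{d_t}\,(R+2|W_*|).\tag{16}$$

To count these pairs, fix two unreversed neurons $i,j$ with $\xi_i=\xi_j$, and a history $\omega$ starting with that value. Run both orbits with $i$ and $j$ forced to follow $\omega$. The forced orbits do not depend on $\epsilon$. They coincide with the true ones up to time $t$ whenever $i$ and $j$ are intact with history $\omega$.

Suppose that in the forced orbits $d_t>0$, $|M(v^*)|\le2K$, and the numbers $M^\mu(\sigma(t))$ are spread. These conditions do not involve $\epsilon$, and whp they hold for all the pairs being counted. If (16) holds, then for one of the two halves it holds with $2|W_*|$ replaced by four times the modulus of that half's contribution. Fix the signs in that half and apply (14) to the other. The contribution has second moment at most $4K^2$, so (16) has $\Pr_0$-probability at most $C\sqrt{d_t}$.

Weight each such event by $d_t^{-1/2}$ and sum over $i,j,\omega$. The expected sum is at most $CN^2$. Whp the sum is at least $Uc_tN/(2\sqrt{d_t})$. By Markov's inequality, $U/(N\sqrt{d_t})$ is bounded in probability. Since $D_{t+1}\le U+(t+1)D_t$, part (b) follows.

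*Part (c).* We may assume that $T$ exceeds a large constant. Put $\gamma=24/\ln T$. Fix a state $\sigma$ and a set of at least $\gamma N$ neurons. Within the set choose at least $\gamma N/3$ disjoint pairs with $\sigma_i=\sigma_j$. Condition only on $\xi$, the pair sums and the other rows. The potentials of the first members of the pairs are then independent and of the form $H+W$.

By (14), the probability that all these pairs are spread and that $|g_i(\sigma)|\le T^{-1/2}$ throughout the set is at most
$$(CT^{-1/2})^{\gamma N/3}\le e^{-2N}.$$
Sum over the at most $N4^N$ choices of $T$, state and set, and apply Lemma 1. Whp, in every state fewer than $\gamma N$ neurons have $|h_i|\le T^{-1/2}$.

Step $t$ therefore lowers the energy by at least $2(k_t-\gamma)T^{-1/2}$. The energy is bounded by a constant, so $T^{-1}\sum_{t\le T}k_t\le\gamma+CT^{-1/2}$. ∎

## V. Conclusions

The chaos reported in [2] has a precise counterpart in the thermodynamic limit, as a property of transients. At every positive load, one reversed neuron affects of order $N^{1/2},N^{3/4},N^{7/8},\dots$ neurons in successive steps. This happens even during successful retrieval, and even for $\Delta=0$. A recurrence test with a fixed waiting time and a fixed window will thus label every point with $\alpha>0$ chaotic once $N$ is large. Nevertheless, motion of any period other than one or two dies out on time average, uniformly in $N$.

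At small load and $\Delta\ge\sqrt\alpha$, retrieval by fixed points is a finite-size effect. In the limit it is carried by two-cycles, and it ends at $\kappa=2/e$. In particular,
$$\alpha_c\sim\frac{(1-\Delta)^2}{2\ln[1/(1-\Delta)]}\qquad\text{as }\Delta\uparrow1 .$$

All our results concern zero temperature. We have not determined the retrieval boundary at moderate load, nor the rate at which the transient length grows with $N$.
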